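\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}
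\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bU}{\boldsymbol{\Upsilon}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\title{Equivalence of the flow approach and regularity structures\\ for singular SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bruned and Minguella showed that, for a regularised noise, Duch's flow approach and regularity structures produce the same counterterms. We prove that the two theories are also equivalent analytically, with no regularisation. For subcritical scalar equations, an explicit formula gives a bijection between admissible models and the tree-indexed solutions of the flow equation that obey the scaling bounds. This bijection is locally bi-Lipschitz, loses no regularity and respects renormalisation. We deduce that the untruncated Polchinski equation has a solution at small scales. The tree ansatz is its asymptotic expansion, and it converges for analytic non-linearities. Finally, the two theories have the same local solutions.
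\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A pathwise theory of singular stochastic partial differential equations (SPDEs) first enhances the noise by finitely many renormalised multilinear expressions, and then builds the solution from these data. In regularity structures \cite{Hai14}, the data form an admissible model $(\Pi,\Gamma)$. Its renormalisation is described in \cite{BHZ19,BCCH21}, and its convergence is proved in \cite{CH16,HS24}. In the flow approach of Duch \cite{Duc21}, which builds on \cite{Pol84,Kup16}, the data are the coefficients of an effective force depending on a scale $\mu\in(0,1]$. The two kinds of data look quite different. A model involves the full kernel, is recentred at every point and is tested at all scales. The force coefficients involve only the part of the kernel below the scale $\mu$, are non-local, and are tested at the scale $\mu$ alone.

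The closest earlier work is that of Bruned and Minguella \cite{BM25}. For a mollified noise, they write the force coefficients explicitly on decorated trees and show that the resulting ansatz solves a truncated Polchinski equation. They then identify the counterterms with the BPHZ counterterms of regularity structures. These results are algebraic. They give no bound that is uniform in the mollification, and they reach the untruncated Polchinski equation only under the hypothesis that the tree series converges.

In this work we extend the comparison to the analytic level. We show that the two kinds of data determine each other, with equivalent norms, and that they lead to the same solutions. All the statements are deterministic and apply directly to rough data. We also prove the convergence hypothesis of \cite{BM25} for analytic non-linearities, show that it can fail for smooth ones, and solve the untruncated equation in both cases.

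Several other works are related to ours. Elementary differentials were brought into the flow approach in \cite{CF24a} and tree-indexed coefficients in \cite{CF24b}. The formulation with a remainder is developed in \cite{DGR23}; see \cite{Duc25} for lecture notes and \cite{FMM26} for a recent application. For polynomial non-linearities, an effective force given by a convergent series already appears in \cite{Duc21}. The algebraic comparison of \cite{BM25} has a counterpart in perturbative field theory \cite{BLM26}. For paracontrolled calculus \cite{GIP15}, the analytic comparison with regularity structures is due to Bailleul and Hoshino \cite{BH21}; see also \cite{BMo26}. We know of no earlier result of this kind for the flow approach.

We now describe the results. We consider subcritical equations
\begin{equation}\label{spde}
(\partial_t-\Delta)\psi=\Upsilon^0(\psi,\nabla\psi)+\Upsilon^1(\psi,\nabla\psi)\,\xi ,
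\end{equation}
such as the $\phi^4$ and generalised KPZ equations in their full subcritical regimes. Let $K_\mu$ be the part of the heat kernel below the scale $\mu$, written $G-G_\mu$ in \cite{BM25}. We call \emph{flow} a family $(F_\mu)$ of tree-indexed force coefficients that solves the flow equation and obeys the scaling bounds. The link with models is the identity
\begin{equation}\label{introlink}
\Pi_x=F_\mu\,\Theta_{\mu,x}\qquad\text{for all }\mu\text{ and }x .
\end{equation}
The map $\Theta_{\mu,x}$ cuts branches off a tree and replaces each cut branch $\cI\sigma$ by the function $\Pi_x\cI\sigma-K_\mu*\Pi_x\sigma$. This function is smooth at the scale $\mu$, so it is a legitimate argument for $F_\mu$. The flow equation makes the right-hand side of \eqref{introlink} independent of $\mu$. To bound $\Pi_x\tau$ at a given scale, one may therefore take $\mu$ equal to that scale.

We prove that \eqref{introlink} is a bijection between flows and admissible models. On bounded sets, the distance between two models is equivalent to
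\begin{equation}\label{introdist}
\max_{\deg\tau\le0}\ \sup_{\mu,x}\ \mu^{-\deg\tau}\,\big|(\hat F_\mu\tau-\hat F'_\mu\tau)(\rho^\mu_x)\big| .
\end{equation}
Here $\rho$ is one fixed mollifier and $\hat F_\mu$ is the local evaluation map of \cite{BM25}. The quantity \eqref{introdist} involves neither recentering nor the structure group.

Our main results are the following.
\begin{itemize}
\item Theorem \ref{thm:data}: flows and admissible models are in locally bi-Lipschitz bijection. The usual exclusion of integer degrees cannot be removed (Remark \ref{rem:res}).
\item Theorem \ref{thm:ren} and Corollary \ref{cor:conv}: the bijection sends the evaluation map of \cite{BM25} to the renormalised model. One converges if and only if the other does.
\item Theorem \ref{thm:pol}: the untruncated Polchinski equation has a solution, and the tree series converges to it for analytic non-linearities.
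\item Theorem \ref{thm:sol}: the two notions of local solution coincide.
\end{itemize}
As in \cite{BM25}, we treat one equation driven by one noise. Our bounds are uniform in space-time, which covers periodic data. We compare solutions on open sets and do not study their behaviour at the initial time.

\section{Flows and models in a nutshell}

\subsection{Scales and kernels}

On $\R^{d+1}$ we set $\|x\|=|x_0|^{1/2}+\sum_{i\ge1}|x_i|$ and $\jb{x}_\mu=1+\|x\|/\mu$. For $k\in\N^{d+1}$, we set $|k|=2k_0+\sum_{i\ge1}k_i$. The scales $\lambda,\mu,\nu$ belong to $(0,1]$. We write $\varphi^\mu_x$ for the parabolic rescaling of $\varphi$ to the scale $\mu$ that is centred at $x$ and preserves the integral, and $\varphi^\mu=\varphi^\mu_0$. We fix a smooth function $\rho$ supported in the unit ball with $\int\rho=1$.

Let $\cS$ be the Schwartz space. For $u\in\cS'$ and a smooth function $f$, set
\begin{align*}
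[u]_{r;\mu,x}&=\sup\big\{|u(\varphi^\mu_x)|:\ \varphi\in\cS,\ |\partial^k\varphi|\le\jb{\cdot}_1^{-r}\text{ for }|k|\le r\big\},\\
|f|_{r,q;\mu,x}&=\max_{|k|\le r}\ \sup_y\ \mu^{|k|}\jb{y-x}_\mu^{-q}\,|\partial^kf(y)| .
\end{align*}
Let $\cO$ be the algebra of those $f$ for which there is $q$ such that $|f|_{r,q;1,0}<\infty$ for all $r$.

\begin{assumption}\label{ass:ker}
We are given $\beta>0$ and a bounded continuous map $\mu\mapsto\kappa_\mu$ from $(0,1]$ to $\cS$. We set $\dot K_\mu=\mu^{\beta-1}(\kappa_\mu)^\mu$ and $K_\mu=\int_0^\mu\dot K_\nu\,d\nu$, and we fix a kernel $K$ such that $K-K_1\in\cS$.
\end{assumption}

The cut-off of \cite{BM25} is $K_\mu(x)=(1-\chi(x_0/\mu^2))G(x)$, where $G$ is the heat kernel and $\chi$ increases smoothly from $0$ to $1$ on $[1,2]$. It satisfies the assumption for every $\beta\le2$. The kernel $K$ can then be $K_1$ or the compactly supported truncation of $G$ used in \cite{Hai14}.

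The triangle inequality gives $\jb{y+z}_\mu\le\jb{y}_\mu\jb{z}_\mu$, and for $|a|<\beta$ one has $\int|\partial^aK_\mu(z)|\jb{z}_\mu^q\,dz\lesssim\mu^{\beta-|a|}$. Hence, for all $r,r',q$,
\begin{equation}\label{elem}
\begin{aligned}
{}[u]_{r;\mu,y}&\lesssim\jb{x-y}_\mu^r\,[u]_{r;\mu,x},&
|\dot K_\mu*u|_{r',r;\mu,x}&\lesssim\mu^{\beta-1}[u]_{r;\mu,x},\\
[\partial^aK_\mu*u]_{r;\mu,x}&\lesssim\mu^{\beta-|a|}[u]_{r;\mu,x},\qquad&
|\partial^aK_\mu*f|_{r,q;\mu,x}&\lesssim\mu^{\beta-|a|}|f|_{r,q;\mu,x}.
\end{aligned}
\end{equation}

\subsection{Decorated trees}

We fix the degree $\alpha<0$ of the noise and a set $A\ni0$ of multi-indices $a$ with $|a|<\beta$. The non-linearities are functions of variables $Z=(Z_a)_{a\in A}$ that stand for $\partial^a\psi$, and $D_a$ is the derivative in $Z_a$. The expected regularity of $\partial^a\psi$ is $\eta_a=\alpha+\beta-|a|$. Let $A_+=\{a\in A:\eta_a>0\}$, $A_-=A\setminus A_+$ and $Z_+=(Z_a)_{a\in A_+}$.

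\begin{assumption}[Subcriticality]\label{ass:sub}
We are given a finite family $\sB$ of multisets of elements of $A_-$. It contains the empty set and the singletons, it is stable under taking sub-multisets, and $\eta(\bb):=\sum_{a\in\bb}\eta_a>\alpha$ for all $\bb\in\sB$. The function $\Upsilon^1$ is a smooth function of $Z_+$, and
\[
\Upsilon^0(Z)=\sum_{\bb\in\sB}g_\bb(Z_+)\prod_{a\in\bb}Z_a
\]
with smooth coefficients $g_\bb$.
\end{assumption}

We denote by $\delta>0$ the smallest of the numbers $\eta_a$ with $a\in A_+$ and $(\eta(\bb)-\alpha)/\#\bb$ with $\emptyset\ne\bb\in\sB$.

Consider non-planar rooted trees $\tau$, with node set $N_\tau$ and edge set $E_\tau$. Each node $v$ has a label $l(v)\in\{0,1\}$ and each edge has a label in $A$. Let $\ba(v)$ be the multiset of labels of the edges joining $v$ to its children. The set $T_0$ consists of the trees in which, at every node, the part of $\ba(v)$ lying in $A_-$ belongs to $\sB$ if $l(v)=0$ and is empty if $l(v)=1$. The symmetry factor $S(\tau)$ is the number of automorphisms of $\tau$.

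The set $T$ consists of the trees $\tau^\fn$, where $\tau\in T_0$ and $\fn:N_\tau\to\N^{d+1}$ is a polynomial decoration. Its span is $\cT$, and $\cT_n$ is the span of the trees with at most $n$ nodes. We write trees as $X^k\zeta_l\prod_i\cI_{a_i}\tau_i$, with $\zeta_0=\one$, $\zeta_1=\Xi$ and $\cI=\cI_0$. The product joins the roots and is only partially defined. The degree is additive over products, with
\[
\deg X^k=|k|,\qquad\deg\Xi=\alpha,\qquad\deg\cI_a\tau=\deg\tau+\beta-|a| .
\]
Writing $|\fn|=\sum_v|\fn(v)|$, one has
\begin{equation}\label{degree}
\deg\tau^\fn-\alpha=|\fn|+\sum_{v\in N_\tau}\Big(\deg\zeta_{l(v)}-\alpha+\sum_{a\in\ba(v)}\eta_a\Big)\ \ge\ |\fn|+\delta\,\#E_\tau ,
\end{equation}
because the summand at $v$ is at least $\delta\,\#\ba(v)$. Thus all degrees are at least $\alpha$, and finitely many trees lie below any given degree.

\begin{assumption}[Non-resonance]\label{ass:res}
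For every $\tau\in T$, $\deg\tau+\beta\notin\Z$.
\end{assumption}

This holds when $1,\alpha,\beta$ are rationally independent, so it can be achieved by lowering $\alpha$ and $\beta$ by arbitrarily small amounts. The three assumptions are in force throughout.

\begin{remark}
We keep the symbols $\cI_aX^k$, which are often set to zero, because the flow equation generates $K_\mu*\Upsilon^0$. By \eqref{degree}, every tree containing such a symbol has positive degree. The convention therefore has no effect on the trees of non-positive degree, which carry our norms.
\end{remark}

\subsection{Flows}

A force coefficient is a multilinear map with one smooth argument at each node of a tree. Let $\cW$ be the vector space spanned by the symbols $\tau[f]$, with $\tau\in T_0$ and $f=(f_v)\in\cO^{N_\tau}$, modulo multilinearity and tree isomorphisms. We write these symbols as $f\zeta_l\prod_i\cI_{a_i}w_i$ and identify $f\in\cO$ with $f\one$.

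\begin{definition}\label{def:flow}
A \emph{flow} is a family of linear maps $F_\mu:\cW\to\cS'$, weakly $C^1$ in $\mu\in(0,1]$, with the following properties.
\begin{itemize}
\item[(F1)] $F_\mu\one=1$, $F_\mu(fw)=fF_\mu w$ and $F_\mu\cI_aw=\partial^aK_\mu*F_\mu w$.
\item[(F2)] $\partial_\mu F_\mu=F_\mu B_\mu$. Here $B_\mu:\cW\to\cW$ vanishes on one-node trees, satisfies the Leibniz rule, and
$B_\mu\cI_aw=\cI_aB_\mu w+\partial^a\dot K_\mu*F_\mu w$.
\item[(F3)] For all $\tau\in T_0$ and $q\ge0$, there are $r$ and $C$ such that, for all $\mu,x,f$,
\[
[F_\mu\tau[f]]_{r;\mu,x}\le C\mu^{\deg\tau}\prod_{v\in N_\tau}|f_v|_{r,q;\mu,x}.
\]
The best constant is denoted by $\|F\|_{\tau,q,r}$.
\end{itemize}
\end{definition}

The map $B_\mu$ cuts one edge, evaluates the cut branch and inserts it back through the kernel $\partial^a\dot K_\mu$. So (F2) is the flow equation on the coefficients, as in \cite{CF24b} and \cite[Section 4.3]{BM25}. Property (F3) is the scaling estimate of the flow approach, in pathwise form. The coefficients of \cite{Duc21,CF24a} have coarser index sets and correspond to sums over trees.

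Let $\iota_x:\cT\to\cW$ replace each decoration $X^k$ by the function $(\cdot-x)^k$. Then $F_\mu\iota_x\tau$ is a polynomial in $x$ with coefficients in $\cS'$. We may thus define the \emph{local coefficients} by $(\hat F_\mu\tau)(y)=(F_\mu\iota_y\tau)(y)$. Explicitly, for every $x$,
\begin{equation}\label{hatF}
\hat F_\mu\tau^\fn=\sum_{\fm\le\fn}\binom{\fn}{\fm}(x-\cdot)^{\sum_v(\fn-\fm)(v)}\,F_\mu\iota_x\tau^\fm .
\end{equation}
Our main seminorm on flows is
\[
N(F)=\max_{\tau\in T,\ \deg\tau\le0}\ \sup_{\mu,x}\ \mu^{-\deg\tau}\,|(\hat F_\mu\tau)(\rho^\mu_x)| .
\]

\subsection{Models}

For $\theta\in\R$, let $T^\theta_xf=\sum_{|k|<\theta}\partial^kf(x)(\cdot-x)^k/k!$. If $f=K_\mu*u$ with $u\in\cS'$, then $\partial^kf(x)$ stands for $\int_0^\mu(\partial^k\dot K_\nu*u)(x)\,d\nu$. For $f=K*u$ one adds the contribution of $K-K_1$. These integrals will converge whenever we use them. Let $r_0$ be the least integer larger than $-\alpha$, and let $|\cdot|_s$ be the norm of the component of degree $s$ in $\cT$.

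\begin{definition}
An \emph{admissible model} $\sM=(\Pi,\Gamma)$ consists of linear maps $\Pi_x:\cT\to\cS'$ and $\Gamma_{xy}:\cT\to\cT$ with the following properties.
\begin{itemize}
\item[(M1)] $\Gamma_{xy}$ is multiplicative, fixes $\one$ and $\Xi$, and sends $X_i$ to $X_i+(x_i-y_i)\one$. The difference $\Gamma_{xy}\cI_a\tau-\cI_a\Gamma_{xy}\tau$ is a polynomial of degree less than $\deg\cI_a\tau$. Moreover $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$ and $\Pi_x\Gamma_{xy}=\Pi_y$.
\item[(M2)] $\Pi_x\one=1$, $\Pi_x(X^k\tau)=(\cdot-x)^k\Pi_x\tau$ and
$\Pi_x\cI_a\tau=\partial^a\big(1-T_x^{\deg\tau+\beta}\big)(K*\Pi_x\tau)$.
\item[(M3)] For each $\tau\in T$ there is $C$ such that
\[
|\Pi_x\tau(\varphi^\mu_x)|\le C\mu^{\deg\tau},\qquad|\Gamma_{xy}\tau|_s\le C\|x-y\|^{\deg\tau-s},
\]
for all $\mu$, $s<\deg\tau$, $\|x-y\|\le1$ and all smooth $\varphi$ supported in the unit ball with $\|\varphi\|_{C^{r_0}}\le1$.
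\end{itemize}
The best constant is $\|\sM\|_\tau$, and we set $\|\sM\|_-=\max_{\deg\tau\le0}\|\sM\|_\tau$. These seminorms also apply to differences $\sM-\sM'=(\Pi-\Pi',\Gamma-\Gamma')$.
\end{definition}

This is the notion of \cite{Hai14,BHZ19}. We associate with a model the smooth functions
\begin{equation}\label{defh}
h_{\mu,x}(\tau)=(K-K_\mu)*\Pi_x\tau-T_x^{\deg\tau+\beta}(K*\Pi_x\tau),\qquad\tau\in T,
\end{equation}
extended linearly to $\cT$. The last identity of (M2) becomes
\begin{equation}\label{split}
\Pi_x\cI_a\tau=\partial^aK_\mu*\Pi_x\tau+\partial^ah_{\mu,x}(\tau).
\end{equation}

\section{Analytic tools}\label{sec:tools}

We say that a seminorm $Q$ is \emph{controlled} by a family of seminorms if there are $C,p$ and a finite subfamily, with maximum $P$, such that
\[
Q(\sM)\le C(1+P(\sM))^p,\qquad Q(\sM-\sM')\le C(1+P(\sM)+P(\sM'))^p\,P(\sM-\sM').
\]
The same terminology applies to flows, and to pairs formed by a flow and a model.

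We only write the proofs of bounds of the first type, since the second type follows from them. Indeed, regard two objects as a single one with scalars in the product algebra $\R^2$, normed by $|c|+|c'|+|c-c'|/\epsilon$. This norm is submultiplicative. Up to and including Section \ref{sec:data}, our estimates use only linear bounds, products, and results of \cite{Hai14} that also hold for differences of models \cite[Theorem 3.10 and Proposition 4.10]{Hai14}. They therefore apply to the doubled object with constants independent of $\epsilon$, and one lets $\epsilon$ decrease to $P(\sM-\sM')$.

\subsection{Test functions and Taylor expansions}

The first lemma reduces all test functions to $\rho$. Its proof uses a device of Caravenna and Zambotti \cite{CZ20}.

\begin{lemma}\label{lem:test}
Suppose that $u\in\cD'$ satisfies $|u(\rho^\nu_y)|\le(\nu/\mu)^\alpha\jb{y-x}_\mu^q$ for all $\nu\le\mu$ and all $y$. Then $u\in\cS'$ and
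\[
|u(\varphi^\mu_x)|\lesssim\max_{k_0+\dots+k_d\le r_0}\ \sup_z\ \jb{z}_1^{q+d+3}|\partial^k\varphi(z)| .
\]
In particular $[u]_{r;\mu,x}\lesssim1$ for some $r$ depending only on $q$, $\alpha$ and $d$.
\end{lemma}

\begin{proof}
We may take $\mu=1$, $x=0$ and $\varphi\in C^\infty_c$, with the right-hand side equal to $1$. Choose $c_0,\dots,c_{2r_0}$ such that $\sum_ic_i=1$ and $\sum_ic_i2^{-ij}=0$ for $1\le j\le2r_0$. The function $\varrho=\sum_ic_i\rho^{2^{-i}}$ has integral one, and its moments of order $1\le|k|\le2r_0$ vanish. With $\varrho_n=\varrho^{2^{-n}}$, telescoping gives
\[
\varphi=\varrho_0*\varrho_0*\varphi+\sum_{n\ge0}(\varrho_{n+1}+\varrho_n)*(\varrho_{n+1}-\varrho_n)*\varphi .
\]
By Taylor's formula, $|(\varrho_{n+1}-\varrho_n)*\varphi(y)|\lesssim2^{-nr_0}\jb{y}_1^{-q-d-3}$. By hypothesis, $|u(\varrho_n(\cdot-y))|\lesssim2^{-n\alpha}\jb{y}_1^q$. The product of these bounds is integrable in $y$ and summable in $n$.
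\end{proof}

The anisotropic Taylor formula \cite[Proposition A.1]{Hai14}, applied to $f$ and its derivatives, gives for $q'=q+|\theta|+2$
\begin{equation}\label{taylor}
|f-T^\theta_xf|_{r,q';\lambda,x}\lesssim\max_{\theta\le|k|\le r\vee(\theta+2)}\ \sup_y\ \lambda^{|k|}\jb{y-x}_\lambda^{-q}|\partial^kf(y)| .
\end{equation}

\begin{lemma}\label{lem:point}
Let $\theta\notin\Z$ and suppose that $[u]_{r;\nu,x}\le\nu^{\theta-\beta}$ for all $\nu\le\mu$. Set $q=r+|\theta|+2$. Then, for all $\lambda\le\mu$ and all $r'$,
\[
\big|(K_\mu-K_\lambda)*u-T^\theta_x(K_\mu*u)\big|_{r',q;\lambda,x}\lesssim\lambda^\theta,\qquad
\big[(1-T^\theta_x)(K_\mu*u)\big]_{q+d+3;\lambda,x}\lesssim\lambda^\theta .
\]
If $\mu=1$, the same bounds hold with $K$ in place of $K_\mu$.
\end{lemma}

\begin{proof}
By \eqref{elem}, $|\partial^k\dot K_\nu*u(y)|\lesssim\nu^{\theta-|k|-1}\jb{y-x}_\nu^r$. With $g=(K_\mu-K_\lambda)*u$, the first function equals $(g-T^\theta_xg)-T^\theta_x(K_\lambda*u)$.

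For $|k|>\theta$, integration over $\nu\in[\lambda,\mu]$ gives $|\partial^kg(y)|\lesssim\lambda^{\theta-|k|}\jb{y-x}_\lambda^r$, and we apply \eqref{taylor}. For $|k|<\theta$, integration over $\nu\in(0,\lambda]$ gives $|\partial^k(K_\lambda*u)(x)|\lesssim\lambda^{\theta-|k|}$. This proves the first bound. The second follows by adding $K_\lambda*u$ and using \eqref{elem}. If $\mu=1$, adding $(K-K_1)*u$ to $g$ does not affect the bound on $\partial^kg$.
\end{proof}

\subsection{Modelled distributions at a given scale}

A \emph{weight at scale $\mu$} with exponent $q$ is a function $\omega>0$ such that $\omega(y)\le\omega(z)\jb{y-z}_\mu^q$. It is also a weight at all smaller scales. For a function $V$ with values in the span of the trees of degree less than $\gamma$, let $\|V\|_{\gamma;\mu,\omega}$ be the least $C$ such that
\[
|V(x)|_s\le C\omega(x)\mu^{-s},\qquad|V(x)-\Gamma_{xy}V(y)|_s\le C\omega(x)\mu^{-\gamma}\|x-y\|^{\gamma-s}
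\]
for $s<\gamma$ and $\|x-y\|\le\mu$. We write $V\in\cD^\gamma$ if this is finite for some weight, and we omit $\omega$ when it equals $1$. Truncation at the relevant degree is always implicit.

Dilating space-time by $\mu$ and multiplying each tree by $\mu^{\deg\tau}$ turns this norm into the one at scale $1$, for a model whose seminorms are no larger. Moreover, a weight is comparable to a constant on balls of radius $O(\mu)$. The following local results of \cite{Hai14} therefore hold uniformly in $\mu$. They use (M1) and (M3) only, and only on the sectors (graded $\Gamma$-invariant subspaces) involved.

\smallskip
\emph{Truncation and lifts.} Truncation is bounded from $\cD^\gamma$ to $\cD^{\gamma'}$ for $\gamma'\le\gamma$. The Taylor lift $\sT f=\sum_k\partial^kf\,X^k/k!$ satisfies
\[
\|\sT f\|_{\gamma;\mu,\omega}\lesssim\max_{|k|\le\gamma+2}\mu^{|k|}\|\partial^kf/\omega\|_\infty .
\]

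\emph{Products} \cite[Theorem 4.7]{Hai14}. Let $V_1,V_2$ take values in sectors whose product is defined and whose lowest degrees are $s_1,s_2\le0$. For $\gamma=(\gamma_1+s_2)\wedge(\gamma_2+s_1)$,
\begin{equation}\label{product}
\|V_1V_2\|_{\gamma;\mu,\omega_1\omega_2}\lesssim\|V_1\|_{\gamma_1;\mu,\omega_1}\|V_2\|_{\gamma_2;\mu,\omega_2}.
\end{equation}

\emph{Reconstruction} \cite[Theorem 3.10]{Hai14}. For $\gamma>0$, there is a unique distribution $\cR V$ such that, for all $y$ and $\nu\le\mu$,
\begin{equation}\label{recon}
|(\cR V-\Pi_yV(y))(\rho^\nu_y)|\lesssim\omega(y)(\nu/\mu)^\gamma\|V\|_{\gamma;\mu,\omega}.
\end{equation}
The same bound holds for the test functions of (M3).

\smallskip
We record some standard consequences for admissible models. One has $\cR\sT f=f$ and $\cR(\sT f\,V)=f\cR V$. A polynomial-valued element of $\cD^\gamma$ is determined, on any open set, by its reconstruction. Finally, let $\cU$ be the span of the polynomials and the trees $\cI\tau$. For $a\in A$, define $\sD^a$ on $\cU$ by $\sD^a\cI\tau=\cI_a\tau$ and by differentiation on polynomials. By (M1) and (M2), $\sD^a$ commutes with $\Gamma_{xy}$ and $\Pi_x\sD^a=\partial^a\Pi_x$. Hence $\|\sD^aU\|_{\gamma-|a|;\mu,\omega}\lesssim\mu^{-|a|}\|U\|_{\gamma;\mu,\omega}$, and $\cR\sD^aU=\partial^a\cR U$ if $\gamma>|a|$.

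\subsection{Bounds on models}

We write $\sigma\prec\tau$ if $\sigma$ has fewer nodes than $\tau$, or as many nodes and a smaller total polynomial degree. This order is well founded. By (M1), $\Gamma_{xy}\tau-\tau$ is a combination of trees $\sigma\prec\tau$ with $\deg\sigma<\deg\tau$. Set
\[
m_\tau=\sup_{\mu,x}\mu^{-\deg\tau}|\Pi_x\tau(\rho^\mu_x)| .
\]
The next lemma adapts the arguments of \cite[Proposition 3.32 and Theorem 5.14]{Hai14}.

\begin{lemma}\label{lem:model}
Let $(\Pi,\Gamma)$ be an admissible model on $\cT_{n-1}$, extended to $\cT_n$ in such a way that \textup{(M1)} and \textup{(M2)} hold and every $m_\tau$ is finite. Then \textup{(M3)} holds on $\cT_n$. For each tree $\tau\in\cT_n$ there are $r,q$, independent of the model, such that for all $r'$
\begin{align}
|\Gamma_{xy}\tau|_s&\lesssim\|x-y\|^{\deg\tau-s}\jb{x-y}_1^q,\label{gamma}\\
[\Pi_x\tau]_{r;\mu,x}\lesssim\mu^{\deg\tau},&\qquad|h_{\mu,x}(\tau)|_{r',q;\mu,x}\lesssim\mu^{\deg\tau+\beta}.\label{hbound}
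\end{align}
These constants and $\|\sM\|_\tau$ are controlled by the $m_\sigma$ with $\sigma\preceq\tau$ and $\deg\sigma\le0$.
\end{lemma}

\begin{proof}
We argue by induction along $\prec$.

\emph{Step 1.} Let $\cI_a\sigma$ be a factor of $\tau$ and let $P=\Gamma_{xy}\cI_a\sigma-\cI_a\Gamma_{xy}\sigma$. By (M1) and \eqref{split},
\begin{equation}\label{polpart}
\Pi_xP=\partial^a\big(h_{\mu,y}(\sigma)-h_{\mu,x}(\Gamma_{xy}\sigma)\big)
\end{equation}
for every $\mu$. Take $\mu=\|x-y\|\le1$. By induction, the derivative of order $k$ of the right-hand side at $x$ is $O(\mu^{\deg\cI_a\sigma-|k|})$. This bounds the coefficient of $X^k$ in $P$, and multiplicativity gives \eqref{gamma} for $\|x-y\|\le1$.

Distant points can be joined by $O(\|x-y\|^2)$ steps of length at most one. A product of bounded unipotent triangular matrices grows polynomially in the number of factors, so \eqref{gamma} holds in general.

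\emph{Step 2.} Suppose that $\deg\tau>0$; we must control $m_\tau$. The function $V(y)=\Gamma_{yx}\tau-\tau$ takes values in the sector spanned by the trees $\sigma\prec\tau$, and $V(y)-\Gamma_{yz}V(z)=\Gamma_{yz}\tau-\tau$. By Step 1, its norm in $\cD^{\deg\tau}$ at scale $1$ is controlled, for a weight that is a power of $\jb{\cdot-x}_1$. Since $\Pi_x\tau-\Pi_yV(y)=\Pi_y\tau$ and $m_\tau<\infty$, we have $\cR V=\Pi_x\tau$. As $V(x)=0$, the bound \eqref{recon} at $y=x$ controls $m_\tau$.

\emph{Step 3.} For $\nu\le\mu$, the identity $\Pi_x\tau=\Pi_y\Gamma_{yx}\tau$ and \eqref{gamma} give
\[
|\Pi_x\tau(\rho^\nu_y)|\lesssim\mu^{\deg\tau}(\nu/\mu)^\alpha\jb{x-y}_\mu^{q+\deg\tau-\alpha}.
\]
Lemma \ref{lem:test} yields the first bounds in (M3) and \eqref{hbound}. Lemma \ref{lem:point} then shows that $h_{\mu,x}(\tau)$ is well defined and satisfies the second bound in \eqref{hbound}, after increasing $q$.
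\end{proof}

\subsection{Integration at small scales}

We need a version of the multilevel Schauder estimate \cite[Theorem 5.12]{Hai14} for the kernel $K_\mu$, with a gain of $\mu^\beta$. Since the model is admissible for $K$ and not for $K_\mu$, we give a proof.

\begin{proposition}\label{prop:schauder}
Fix an admissible model and $\gamma>0$ with $\theta=\gamma+\beta\notin\Z$. For $V\in\cD^\gamma$, there is a unique $\cK_\mu V\in\cD^\theta$ such that $\cK_\mu V-\cI V$ is polynomial-valued and $\cR\cK_\mu V=K_\mu*\cR V$. One has
\begin{equation}\label{schauder}
[\cR V]_{r;\mu,x}\lesssim\omega(x)\|V\|_{\gamma;\mu,\omega},\qquad
\|\cK_\mu V\|_{\theta;\mu,\omega}\lesssim\mu^\beta\|V\|_{\gamma;\mu,\omega},
\end{equation}
where $r$ depends only on $\gamma$ and the exponent of $\omega$. If $V$ takes values in $\cT_n$, the first constant is controlled by the model on $\cT_n$ and the second by the model on $\cT_{n+1}$. Finally, $\mu\mapsto\cK_\mu$ is $C^1$ in operator norm, and
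\begin{equation}\label{dK}
(\partial_\mu\cK_\mu)V=\sT(\dot K_\mu*\cR V).
\end{equation}
\end{proposition}

\begin{proof}
Let $\|V\|_{\gamma;\mu,\omega}=1$. For some $q$ and all $x,y$,
\[
|V(y)-\Gamma_{yx}V(x)|_s\lesssim\omega(x)\mu^{-\gamma}\|x-y\|^{\gamma-s}\jb{x-y}_\mu^q .
\]
For $\|x-y\|\le\mu$ this is the definition of the norm. Otherwise it follows from the pointwise bound on $V$ and \eqref{gamma}. Set $E_x=\cR V-\Pi_xV(x)$, so that $E_x=E_y+\Pi_y(V(y)-\Gamma_{yx}V(x))$. For $\nu\le\lambda\le\mu$, \eqref{recon} then gives $|E_x(\rho^\nu_y)|\lesssim\omega(x)(\lambda/\mu)^\gamma(\nu/\lambda)^\alpha\jb{x-y}_\lambda^{q'}$ for some $q'$. By Lemma \ref{lem:test},
\begin{equation}\label{Ex}
[E_x]_{r;\lambda,x}\lesssim\omega(x)(\lambda/\mu)^\gamma .
\end{equation}
Taking $\lambda=\mu$ and using \eqref{hbound} proves the first bound in \eqref{schauder}.

Write $h=h_{\mu,x}(V(x))$. By \eqref{hbound}, there is $q''$ such that $|h|_{r',q'';\mu,x}\lesssim\omega(x)\mu^\beta$ for all $r'$. Define
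\[
U(x)=\cI V(x)+\sum_{|k|<\theta}\frac{X^k}{k!}\,\partial^k\big(K_\mu*E_x-h\big)(x).
\]
By \eqref{Ex} and Lemma \ref{lem:point} with $\lambda=\mu$, we have $|U(x)|_s\lesssim\omega(x)\mu^{\beta-s}$. By \eqref{split},
\[
K_\mu*\cR V-\Pi_xU(x)=(1-T^\theta_x)(K_\mu*E_x)-(1-T^\theta_x)h .
\]
We apply Lemma \ref{lem:point} to the first term. We apply \eqref{taylor} to the second, noting that $\mu^{\beta-|k|}\le\mu^{-\gamma}\lambda^{\theta-|k|}$ for $|k|\ge\theta$ and $\lambda\le\mu$. For a larger $r$, this gives
\begin{equation}\label{germ}
[K_\mu*\cR V-\Pi_xU(x)]_{r;\lambda,x}\lesssim\omega(x)\mu^{-\gamma}\lambda^\theta,\qquad\lambda\le\mu .
\end{equation}

Now let $\lambda=\|x-y\|\le\mu$. By (M1), $U(x)-\Gamma_{xy}U(y)=\cI(V(x)-\Gamma_{xy}V(y))+P$, where $P$ is a polynomial of degree less than $\theta$. The first term obeys the required bound. Moreover
\[
\Pi_xP=\Pi_xU(x)-\Pi_yU(y)-\Pi_x\cI\big(V(x)-\Gamma_{xy}V(y)\big).
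\]
Using \eqref{germ} at $x$ and $y$, together with \eqref{elem} and \eqref{hbound}, we get $[\Pi_xP]_{r;\lambda,x}\lesssim\omega(x)\mu^{-\gamma}\lambda^\theta$. All norms on polynomials of degree less than $\theta$ are equivalent, so $|P|_s\lesssim\omega(x)\mu^{-\gamma}\lambda^{\theta-s}$ by scaling. This proves the second bound in \eqref{schauder} for $\cK_\mu V=U$, and \eqref{germ} identifies $\cR U$.

Uniqueness holds because polynomial-valued elements are determined by their reconstruction. For the same reason $\cK_\mu V-\cK_\nu V=\sT((K_\mu-K_\nu)*\cR V)$, which gives the last assertion.
\end{proof}

\section{Recentering map and reconstruction}

We now introduce the map that relates the two kinds of data.

\begin{definition}[Recentering map]
Given an admissible model, $\Theta_{\mu,x}:\cT\to\cW$ is the multiplicative linear map such that
\begin{equation}\label{theta}
\Theta_{\mu,x}(X^k\zeta_l)=(\cdot-x)^k\zeta_l,\qquad
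\Theta_{\mu,x}\cI_a\sigma=\cI_a\Theta_{\mu,x}\sigma+\partial^ah_{\mu,x}(\sigma).
\end{equation}
A flow and a model are \emph{associated} if
\begin{equation}\label{link}
\Pi_x=F_\mu\Theta_{\mu,x}\qquad\text{for all }\mu\text{ and }x.
\end{equation}
\end{definition}

\begin{example}
Let $\eta_0\in(0,1)$ and $\xi=F_\mu\Xi$. Then \eqref{link} gives $\Pi_x\Xi=\xi$ and
\[
\Pi_x(\Xi\,\cI\Xi)=F_\mu(\Xi\,\cI\Xi)+\big((K-K_\mu)*\xi-(K*\xi)(x)\big)\,\xi .
\]
The only singular product is in the first term.
\end{example}

The restriction of $\Theta_{\mu,x}$ to $\cT_n$ depends only on the model on $\cT_{n-1}$. Expanding \eqref{theta}, we see that $\Theta_{\mu,x}\tau-\iota_x\tau$ is a sum of terms $\sigma[f]$, one for each proper subtree $\sigma\in T_0$ containing the root. The function $f_v$ is the product of the monomial at $v$ and of the functions $\partial^ah_{\mu,x}(\cdot)$ of the branches cut at $v$. In particular, $\Theta_{\mu,x}$ is injective. By \eqref{hbound}, there is $q$ such that $\mu^{\deg\sigma}\prod_v|f_v|_{r,q;\mu,x}\lesssim\mu^{\deg\tau}$ for every $r$. For any flow and $r$ large enough, (F3) therefore gives
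\begin{equation}\label{lower}
[F_\mu(\Theta_{\mu,x}\tau-\iota_x\tau)]_{r;\mu,x}\lesssim\mu^{\deg\tau}.
\end{equation}
The constant involves the flow and the model only on trees with fewer nodes than $\tau$.

\subsection{From flows to models}

\begin{proposition}\label{prop:ftom}
Every flow is associated with exactly one admissible model.
\end{proposition}

\begin{proof}
We construct the model on $\cT_n$ by induction, starting from $\cT_0=\{0\}$. Along with \eqref{link}, we prove
\begin{equation}\label{cov}
\Theta_{\mu,x}\Gamma_{xy}=\Theta_{\mu,y}.
\end{equation}
Suppose that this has been done on $\cT_{n-1}$. Then $\Theta_{\mu,x}$ is defined on $\cT_n$, and we are forced to set $\Pi_x=F_\mu\Theta_{\mu,x}$ there.

\emph{Independence of $\mu$.} For $\sigma\in\cT_{n-1}$, \eqref{defh} and \eqref{link} give $\partial_\mu h_{\mu,x}(\sigma)=-\dot K_\mu*F_\mu\Theta_{\mu,x}\sigma$. If $\partial_\mu\Theta_{\mu,x}\sigma=-B_\mu\Theta_{\mu,x}\sigma$, then
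\[
\partial_\mu\Theta_{\mu,x}\cI_a\sigma=-\cI_aB_\mu\Theta_{\mu,x}\sigma-\partial^a\dot K_\mu*F_\mu\Theta_{\mu,x}\sigma=-B_\mu\Theta_{\mu,x}\cI_a\sigma .
\]
By induction and the Leibniz rule, $\partial_\mu\Theta_{\mu,x}=-B_\mu\Theta_{\mu,x}$ on $\cT_n$. The decorations are $C^1$ in $\mu$ for the norms appearing in (F3), so the product rule applies. With (F2), it gives $\partial_\mu(F_\mu\Theta_{\mu,x})=0$.

\emph{Algebraic properties.} Applying (F1) to \eqref{theta} gives \eqref{split} and the rest of (M2). Let $\sigma\in\cT_{n-1}$ be a tree. Since $\Pi_x\Gamma_{xy}\sigma=\Pi_y\sigma$, the terms containing $K-K_\mu$ cancel on the right-hand side of \eqref{polpart}. What remains is a polynomial of degree less than $\deg\cI_a\sigma$, independent of $\mu$. Thus \eqref{polpart} determines $P$, and we are forced to set $\Gamma_{xy}\cI_a\sigma=\cI_a\Gamma_{xy}\sigma+P$ and to extend multiplicatively as in (M1). Then
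\begin{align*}
\Theta_{\mu,x}\Gamma_{xy}\cI_a\sigma&=\cI_a\Theta_{\mu,x}\Gamma_{xy}\sigma+\partial^ah_{\mu,x}(\Gamma_{xy}\sigma)+\Pi_xP\\
&=\cI_a\Theta_{\mu,y}\sigma+\partial^ah_{\mu,y}(\sigma).
\end{align*}
By multiplicativity, \eqref{cov} holds on $\cT_n$. Applying $F_\mu$ gives $\Pi_x\Gamma_{xy}=\Pi_y$. The injectivity of $\Theta_{\mu,x}$ gives $\Gamma_{xy}\Gamma_{yz}=\Gamma_{xz}$.

\emph{Bounds.} By (F3), $[F_\mu\iota_x\tau]_{r;\mu,x}\lesssim\mu^{\deg\tau}$ for large $r$. Together with \eqref{lower}, this shows that $m_\tau<\infty$. Lemma \ref{lem:model} gives (M3).
\end{proof}

\subsection{From models to flows}

Let $\cD^\infty$ be the space of functions with values in formal series of trees whose truncation at every $\gamma$ lies in $\cD^\gamma$. Products, $\sD^a$, $\cK_\mu$ and $\cR$ are compatible with truncation, so they act on $\cD^\infty$. Given an admissible model, we define a multiplicative map $\bF_\mu:\cW\to\cD^\infty$ by
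\begin{equation}\label{lift}
\bF_\mu\Big(f\zeta_l\prod_i\cI_{a_i}w_i\Big)=\sT f\ \zeta_l\prod_i\sD^{a_i}\cK_\mu\bF_\mu w_i .
\end{equation}
The products are defined because $\sB$ is stable under taking sub-multisets.

\begin{proposition}\label{prop:mtof}
The family $F_\mu=\cR\bF_\mu$ is the only flow associated with the model. For $\tau\in T_0$ with $n$ nodes and $q\ge0$, there is $r$, independent of the model, such that $\|F\|_{\tau,q,r}$ is controlled by the model on $\cT_n$.
\end{proposition}

\begin{proof}
\emph{$F$ is a flow.} Property (F1) follows from the identities for $\cR$ in Section \ref{sec:tools}. By \eqref{dK},
\[
\partial_\mu\bF_\mu\cI_aw=\sD^a\cK_\mu\partial_\mu\bF_\mu w+\sT(\partial^a\dot K_\mu*F_\mu w).
\]
Induction and the Leibniz rule give $\partial_\mu\bF_\mu=\bF_\mu B_\mu$, and hence (F2).

For (F3), take $\omega=\jb{\cdot-x}_\mu^q$. In \eqref{lift}, the factor $\sT f$ contributes $|f|_{r,q;\mu,x}$, the factor $\zeta_l$ contributes $\mu^{\deg\zeta_l}$, and $\sD^a\cK_\mu$ contributes $\mu^{\beta-|a|}$. By \eqref{product}, \eqref{schauder} and induction, for each $\gamma$ there is $r$ such that
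\[
\|\bF_\mu\tau[f]\|_{\gamma;\mu,\omega^n}\lesssim\mu^{\deg\tau}\prod_v|f_v|_{r,q;\mu,x}.
\]
Every function in this computation takes values in $\cT_n$. Since $\omega(x)=1$, the first bound in \eqref{schauder} gives (F3) and the stated control.

\emph{$F$ is associated with the model.} The function $\Gamma_{\cdot x}\tau:y\mapsto\Gamma_{yx}\tau$ belongs to $\cD^\infty$ and has reconstruction $\Pi_x\tau$. It suffices to show that $\bF_\mu\Theta_{\mu,x}\tau=\Gamma_{\cdot x}\tau$. Both sides are multiplicative and they agree on one-node trees. If they agree on $\sigma$, then
\[
\bF_\mu\Theta_{\mu,x}\cI\sigma=\cK_\mu\Gamma_{\cdot x}\sigma+\sT h_{\mu,x}(\sigma).
\]
This differs from $\Gamma_{\cdot x}\cI\sigma$ by a polynomial-valued function. By \eqref{split}, the two have the same reconstruction, so they are equal. Applying $\sD^a$ gives the identity for $\cI_a\sigma$.

\emph{Uniqueness.} Let $F'$ be another associated flow, and suppose that $F'=F$ on trees with fewer nodes than $\tau\in T_0$. By (F2), the multilinear map $E[f]=(F_\mu-F'_\mu)\tau[f]$ does not depend on $\mu$. By \eqref{link}, it vanishes when all the $f_v$ are polynomials. For $m\in\N$, we thus have
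\[
E[f]=E[f]-E[(T^m_xf_v)_v].
\]
We expand this difference one argument at a time. By \eqref{taylor}, there is $q$ such that $|f_v-T^m_xf_v|_{r,q;\mu,x}\lesssim\mu^m$ for all $r$, locally uniformly in $x$. The other arguments are bounded in these norms. Hence (F3) gives $|E[f](\rho^\mu_x)|\lesssim\mu^{\deg\tau+m}$. Choosing $m>-\deg\tau$ and letting $\mu\to0$ shows that $E[f]=0$.
\end{proof}

\section{Main results}

\subsection{Equivalence of flows and models}\label{sec:data}

\begin{theorem}\label{thm:data}
The relation $\Pi_x=F_\mu\Theta_{\mu,x}$ is a bijection between flows and admissible models. There are $C,p$ such that any two associated pairs $(F,\sM)$ and $(F',\sM')$ satisfy
\[
\|\sM\|_-\le C(1+N(F))^p,\qquad N(F)\le C(1+\|\sM\|_-)^p
\]
and, with $\Lambda=1+N(F)+N(F')$,
\[
C^{-1}\Lambda^{-p}\,N(F-F')\le\|\sM-\sM'\|_-\le C\Lambda^p\,N(F-F').
\]
Moreover, $N$ controls every $\|\sM\|_\tau$, and every $\|F\|_{\tau,q,r}$ with $r$ large enough in terms of $\tau$ and $q$. Flows form a complete metric space for the distance $N(F-F')$.
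\end{theorem}

\begin{proof}
The bijection is given by Propositions \ref{prop:ftom} and \ref{prop:mtof}. By Lemma \ref{lem:model}, the $m_\tau$ with $\deg\tau\le0$ control all the seminorms of the model, and they are bounded by a multiple of $\|\sM\|_-$. By Proposition \ref{prop:mtof}, the seminorms of the model control those of the flow, which bound $N$ by \eqref{hatF}. It remains to show that $N$ controls $m_\tau$ when $\deg\tau\le0$.

We argue by induction along $\prec$. Let $\tau=\tau_0^\fn$ have $n$ nodes. By Lemma \ref{lem:model} and the induction hypothesis, $N$ controls the model on all trees $\sigma\prec\tau$, and in particular on $\cT_{n-1}$. By Proposition \ref{prop:mtof}, it controls the flow on trees with fewer than $n$ nodes. So \eqref{lower} and \eqref{link} give
\begin{equation}\label{compare}
[\Pi_x\tau_0^\fm-F_\mu\iota_x\tau_0^\fm]_{r;\mu,x}\lesssim\mu^{\deg\tau_0^\fm},\qquad\fm\le\fn,
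\end{equation}
with constants controlled by $N$. If $\fm\ne\fn$, then $\tau_0^\fm\prec\tau$, so $F_\mu\iota_x\tau_0^\fm$ itself obeys such a bound. Testing \eqref{hatF} against $\rho^\mu_x$, we find
\[
|(F_\mu\iota_x\tau-\hat F_\mu\tau)(\rho^\mu_x)|\lesssim\mu^{\deg\tau},
\]
again with a controlled constant. This bound, the definition of $N$ and \eqref{compare} for $\fm=\fn$ together control $m_\tau$.

Finally, consider a Cauchy sequence of flows. The associated models are Cauchy in all the seminorms of Lemma \ref{lem:model}, so they converge, and (M1)--(M3) pass to the limit. The flows converge to the flow associated with the limit.
\end{proof}

\begin{remark}\label{rem:res}
Assumption \ref{ass:res} cannot be removed. Take the heat kernel, $\beta=2$, $\alpha=-2$, $A=\{0\}$ and $\sB=\{\emptyset,\{0\}\}$. All trees are then chains, with a noise at most at the leaf. The distribution $\xi=\sum_{n\ge0}4^n\cos(2^nx_1)$ satisfies $[\xi]_{r;\mu,x}\lesssim\mu^{-2}$ for large $r$. By \eqref{elem}, $F_\mu\Xi=\xi$ and (F1) define a flow. An associated model would satisfy $\Pi_0\cI\Xi=K*\xi$, with $\deg\cI\Xi=0$. But $K*\xi-\sum_n\cos(2^nx_1)$ is bounded, so $(K*\xi)(\rho^\mu_0)=\log_2(1/\mu)+O(1)$. This contradicts (M3).
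\end{remark}

\subsection{Renormalisation}

Let $C^\infty_b$ denote the smooth functions that are bounded together with all their derivatives, and let $\xi\in C^\infty_b$. Let $\ell:T\to\R$ satisfy $\ell(\one)=1$. As usual, we require $\ell$ to vanish on the other trees of non-negative degree, on planted trees $\cI_a\sigma$, and on trees with a non-zero polynomial decoration at the root. For $\sigma\in T_0$, set
\[
L\sigma[f]=\one_{\sigma=\Xi}\,f\xi+\sum_\fn\frac{\ell(\sigma^\fn)}{\fn!}\prod_{v\in N_\sigma}\partial^{\fn(v)}f_v .
\]
We define $F^\ell_\mu$ and a multiplicative map $\Sigma_\mu:\cW\to\cW$, equal to the identity on one-node trees, by
\begin{equation}\label{Fl}
F^\ell_\mu=L\Sigma_\mu,\qquad\Sigma_\mu\cI_aw=\cI_a\Sigma_\mu w+\partial^aK_\mu*F^\ell_\mu w .
\end{equation}
We also define $\Pi^\ell$ by the recursion
\begin{equation}\label{Pil}
\Pi^\ell_x=L\Theta_{0,x},
\end{equation}
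where $\Theta_{0,x}$ is built from $\Pi^\ell$ through \eqref{defh} and \eqref{theta}, with $K_0=0$.

These are known objects in a different notation. In both formulae one selects a subtree containing the root and applies $L$ to it. The Leibniz rule then distributes $\partial^{\fn(v)}$ between the decoration of $v$ and the branches cut at $v$. In \eqref{Pil}, this gives exactly the terms of the preparation map $(\ell\otimes\mathrm{id})\delta_r$, where $\delta_r$ is the root extraction coproduct recalled in \cite[Section 3.4]{BM25}. Extractions that leave a noise behind contribute only the term $f\xi$, since by \eqref{degree} removing a noise from a tree other than $\Xi$ leaves a tree of positive degree. Thus $\Pi^\ell$ is the renormalised model of \cite{Bru18,BB26}. In the same way, $\hat F^\ell_\mu$ is the local evaluation map of \cite[Section 5.3]{BM25}.

For $\phi\in C^\infty_b$ and $\tau\in T_0$, set
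\[
\tau_\phi=\tau[f],\qquad f_v=\Big(\prod_{a\in\ba(v)}D_a\Big)\Upsilon^{l(v)}\big((\partial^b\phi)_{b\in A}\big).
\]
Then $F^\ell_\mu\tau_\phi$ is the evaluation map of \cite[Section 4]{BM25}. The derivatives falling on the $f_v$ account for the localisation map used there.

\begin{theorem}\label{thm:ren}
The family $F^\ell$ is a flow, and its associated model is the renormalised model $\Pi^\ell$.
\end{theorem}

\begin{proof}
The conditions on $\ell$ give $L\one=1$, $L(fw)=fLw$ and $L\cI_aw=0$, which imply (F1). We prove $\partial_\mu\Sigma_\mu=\Sigma_\mu B_\mu$ by induction. If it holds on $w$, then
\[
\partial_\mu\Sigma_\mu\cI_aw=\cI_a\Sigma_\mu B_\mu w+\partial^aK_\mu*F^\ell_\mu B_\mu w+\partial^a\dot K_\mu*F^\ell_\mu w=\Sigma_\mu B_\mu\cI_aw .
\]
The Leibniz rule deals with products. Applying $L$ gives (F2).

Whenever $\ell(\sigma^\fn)\ne0$, we have $\mu^{-|\fn|}\le\mu^{\deg\sigma}$. Also $1\le\mu^\alpha$. Hence, for each $r$ there is $r'$ such that
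\[
|L\sigma[f]|_{r,\sum_vq_v;\mu,x}\lesssim\mu^{\deg\sigma}\prod_v|f_v|_{r',q_v;\mu,x},
\]
with a constant depending on $\xi$ and $\ell$. By \eqref{elem} and induction, $F^\ell_\mu$ satisfies a bound of the same form. This implies (F3).

Let $\Pi$ be the model associated with $F^\ell$. By \eqref{link}, it takes values in $\cO$. By \eqref{theta}, \eqref{link} and \eqref{Fl},
\[
\Sigma_\mu\Theta_{\mu,x}\cI_a\sigma=\cI_a\Sigma_\mu\Theta_{\mu,x}\sigma+\partial^a\big(K_\mu*\Pi_x\sigma+h_{\mu,x}(\sigma)\big).
\]
The last bracket is $h_{0,x}(\sigma)$, so $\Sigma_\mu\Theta_{\mu,x}=\Theta_{0,x}$ by induction. Applying $L$ shows that $\Pi$ solves the recursion \eqref{Pil}.
\end{proof}

\begin{corollary}\label{cor:conv}
Let $(\xi_\eps,\ell_\eps)$ be any family as above, with flows $F_\eps$ and renormalised models $\sM_\eps$. Then $\sM_\eps$ converges as $\eps\to0$ if and only if $N(F_\eps-F_{\eps'})\to0$ as $\eps,\eps'\to0$. In that case all the force coefficients converge in the norms of \textup{(F3)}, for large $r$, and the two limits are associated. For random data, the same equivalence holds for convergence in probability, and for convergence in all the spaces $L^p(\Omega)$ with $p<\infty$.
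\end{corollary}

\begin{proof}
This follows from Theorems \ref{thm:data} and \ref{thm:ren}. The constants in Theorem \ref{thm:data} are polynomial, so H\"older's inequality gives the last assertion.
\end{proof}

\begin{remark}
The convergence of BPHZ models is proved under cumulant bounds in \cite{CH16} and under a spectral gap inequality in \cite{HS24}. Whenever such a theorem applies to a periodic noise, the corollary gives the stochastic estimates of the flow approach, with no use of the flow equation for cumulants. Conversely, estimates on the finitely many local coefficients in $N$ imply the convergence of the model.
\end{remark}

\subsection{The untruncated Polchinski equation}

From now on we fix an arbitrary flow and its model. The ansatz of \cite{BM25}, truncated at a degree $\gamma\ge0$, is
\[
\cF^\gamma_\mu[\phi]=\sum_{\tau\in T_0,\ \deg\tau\le\gamma}\frac{1}{S(\tau)}F_\mu\tau_\phi .
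\]
Let $n(\gamma)$ be the least number of edges of a tree in $T_0$ of degree larger than $\gamma$. It tends to infinity with $\gamma$. Fix $\gamma_0>0$ with $\gamma_0+\beta\notin\Z$, write $\eta_a^-=\eta_a\wedge0$, and equip $C^\infty_b$ with the norms
\[
\|\phi\|_{(\mu)}=\max_{a\in A}\ \max_{|k|\le\gamma_0+\beta+2}\ \mu^{|k|-\eta_a^-}\|\partial^{a+k}\phi\|_\infty .
\]
We shall see in Section \ref{sec:sol} that coarse-grained solutions are bounded in these norms.

\begin{theorem}\label{thm:pol}
For every $R>0$, there are $\mu_0>0$ and a $C^1$ map $(\mu,\phi)\mapsto\cF_\mu[\phi]\in\cS'$, defined for $\mu<\mu_0$ and $\|\phi\|_{(\mu)}<R$, such that the following holds for some $r$.
\begin{itemize}
\item[\textup{(i)}] $\cF$ solves the Polchinski equation
\[
\partial_\mu\cF_\mu[\phi]=D\cF_\mu[\phi]\big(\dot K_\mu*\cF_\mu[\phi]\big).
\]
\item[\textup{(ii)}] For every $\gamma\ge0$, one has $\sup_x\big[\cF_\mu[\phi]-\cF^\gamma_\mu[\phi]\big]_{r;\mu,x}\lesssim\mu^{\alpha+\delta n(\gamma)}$.
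\item[\textup{(iii)}] If $\Upsilon^1$ and the $g_\bb$ are real analytic, then
\[
\sum_{\tau\in T_0,\ \#E_\tau=n}\frac1{S(\tau)}\sup_x\,[F_\mu\tau_\phi]_{r;\mu,x}\le C^{n+1}\mu^{\alpha+\delta n}\qquad\text{for all }n,
\]
and $\sum_{\tau\in T_0}F_\mu\tau_\phi/S(\tau)$ converges absolutely to $\cF_\mu[\phi]$.
\end{itemize}
The constants and $\mu_0$ depend on the flow only through an upper bound on $N(F)$.
\end{theorem}

In particular, the theorem holds uniformly along a convergent family $F_\eps$, and at its limit. The sign in (i) agrees with \cite{BM25}, since $\dot K_\mu=-\dot G_\mu$.

The proof is a fixed point argument for modelled distributions, in which $\mu$ plays the role of the short time in \cite{Hai14}. Below, $\|\cdot\|_{\mu,\omega}$ denotes the norm of order $\gamma_0$ for forces $V$, and of order $\gamma_0+\beta$ for $\cU$-valued fields $U,H$. We set
\[
\bU(U)=\sum_{l=0,1}\Upsilon^l\big((\sD^aU)_{a\in A}\big)\zeta_l,\qquad
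|U|_\mu=\max_{a\in A}\mu^{-\eta_a^-}\|\sD^aU\|_{\gamma_0-\alpha+\eta_a^-;\mu}.
\]
Smooth functions of $Z_+$ are applied through their Taylor expansion, as in \cite[Section 4.2]{Hai14}, and $\bU(U)$ is truncated at $\gamma_0$.

\begin{lemma}\label{lem:nonlin}
The map $\bU$ is smooth for the unweighted norms. If $|U|_\mu\le\Lambda$, then for $m\ge0$
\begin{equation}\label{DU}
\|D^m\bU(U)(H_1,\dots,H_m)\|_{\mu,\omega_1\cdots\omega_m}\le C_m\,\mu^\alpha\prod_{i=1}^m\mu^{\delta-\alpha-\beta}\|H_i\|_{\mu,\omega_i},
\end{equation}
where $C_m$ depends on $\Lambda$ but not on $\mu$. The same bound holds for each of the terms $(D_{a_1}\cdots D_{a_m}\Upsilon^l)((\sD^aU)_a)\,\zeta_l\prod_i\sD^{a_i}H_i$ of this derivative. In the analytic case and with trivial weights, one can take $C_m=C^{m+1}m!$.
\end{lemma}

\begin{proof}
For $s\le0$, measure functions with values in a sector of lowest degree $s$ by the norm $\mu^{-s}\|\cdot\|_{\gamma_0-\alpha+s;\mu,\omega}$, which we call the norm of type $s$. By \eqref{product}, multiplication is bounded and adds the types.

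The trees $X^k\prod_i\cI_{a_i}\tau_i$ with all $a_i\in A_+$ span an algebra in which every tree except $\one$ has positive degree. By \cite[Theorem 4.16]{Hai14} and its proof, a smooth function $g$ of $(\sD^aU)_{a\in A_+}$ has norm of type $0$ at most $C(\Lambda)\|g\|_{C^j(B)}$. Here $j$ is fixed and $B$ is a ball depending only on $\Lambda$. Taylor's formula with integral remainder holds pointwise in this algebra, and the remainder is estimated by the same bound and \eqref{product}. This proves smoothness and gives the stated terms for the derivatives.

The factor $\sD^aU$ has norm of type $\eta_a^-$ at most $\Lambda$. The factor $\sD^aH$ has norm of that type at most $C\mu^{\eta_a\vee0}\mu^{-\alpha-\beta}\|H\|_{\mu,\omega}$. So each $a_i\in A_+$ gains a factor $\mu^\delta$. The terms with $l=1$ have type $\alpha$ and only such $a_i$, which proves \eqref{DU} for them.

A term with $l=0$ coming from $\bb\in\sB$ has type $\eta(\bb)$, and at most $\#\bb$ of its $a_i$ lie in $A_-$. Truncating it at $\gamma_0$ and removing the normalisation gives a factor $\mu^{\eta(\bb)}\le\mu^{\alpha+\delta\#\bb}$. This proves \eqref{DU} in this case too. The last assertion follows from Cauchy's estimates on $B$, since $(m+j)!\le2^{m+j}j!\,m!$.
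\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pol}]
Set $\tn{V}=\mu^{-\alpha}\|V\|_\mu$ and
\[
\cN(V)=\bU(\sT\phi+\cK_\mu V).
\]
By \eqref{schauder}, $|\sT\phi+\cK_\mu V|_\mu\lesssim R+\tn V$. On any ball $\tn V\le\Lambda$, Lemma \ref{lem:nonlin} thus gives the operator bounds
\begin{equation}\label{DN}
\|D^m\cN(V)\|\le C_m\mu^{\delta m}
\end{equation}
for the norm $\tn\cdot$, with new constants of the same form. Choose $\Lambda$ so that $\tn{\cN(0)}\le\Lambda/4$ for all admissible $\mu$ and $\phi$. For $\mu$ small, $\cN$ is a $\frac12$-contraction of this ball. Let $V$ be its fixed point, which is an interior point, and set
\[
U=\sT\phi+\cK_\mu V,\qquad\cF_\mu[\phi]=\cR V .
\]

(i) By the implicit function theorem, $V$ is $C^1$ in $(\mu,\phi)$. By \eqref{dK}, for $\phi'\in C^\infty_b$,
\[
(1-D\cN(V))\,\partial_\mu V=D\bU(U)\,\sT(\dot K_\mu*\cR V),\qquad
(1-D\cN(V))\,D_\phi V(\phi')=D\bU(U)\,\sT\phi' .
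\]
Hence $\partial_\mu V=D_\phi V(\dot K_\mu*\cR V)$, and we apply $\cR$.

(ii) Let $V_\tau$ be the truncation of $\bF_\mu\tau_\phi$ at $\gamma_0$, so that $\cR V_\tau=F_\mu\tau_\phi$. Taylor lifts commute with composition. So for $\tau=\zeta_l\prod_{i=1}^m\cI_{a_i}\tau_i$, formula \eqref{lift} says that $V_\tau$ is the term indexed by $(l,a_1,\dots,a_m)$ in $D^m\cN(0)(V_{\tau_1},\dots,V_{\tau_m})$. Therefore
\begin{equation}\label{Vtau}
\tn{V_\tau}\le\mu^{\delta\#E_\tau}\prod_{v\in N_\tau}C_{\#\ba(v)} .
\end{equation}
Let $V_n=\sum_{\#E_\tau=n}V_\tau/S(\tau)$. A tree $\tau$ as above arises from $m!\prod_iS(\tau_i)/S(\tau)$ ordered lists $(a_i,\tau_i)_{i\le m}$. Consequently
\begin{equation}\label{bseries}
V_n=\sum_{m=0}^n\frac1{m!}\sum_{n_1+\dots+n_m=n-m}D^m\cN(0)(V_{n_1},\dots,V_{n_m}).
\end{equation}

Let $W=V_0+\dots+V_{n-1}$. Taylor's formula for $\cN$ at $0$, together with \eqref{DN}--\eqref{bseries}, gives $\tn{W-\cN(W)}\lesssim\mu^{\delta n}$. For small $\mu$, $W$ lies in the ball, and the contraction property gives $\tn{V-W}\lesssim\mu^{\delta n}$. This extends to all $\mu<\mu_0$ by increasing the constant.

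Now take $n=n(\gamma)$. The trees in $\cF^\gamma_\mu$ are those of $W$ and finitely many others, each with at least $n$ edges. We conclude by \eqref{Vtau} and \eqref{schauder}.

(iii) The sum of $\prod_v(\#\ba(v))!/S(\tau)$ over the trees with $n$ edges counts their planar versions. It is thus at most $4^n2^{n+1}(\#A)^n$. With $C_m=C^{m+1}m!$ and a larger $C$, \eqref{Vtau} gives
\[
\sum_{\#E_\tau=n}\tn{V_\tau}/S(\tau)\le C^{n+1}\mu^{\delta n},
\]
and the stated bound follows from \eqref{schauder}. After decreasing $\mu_0$, the series $\sum_nV_n$ converges absolutely to a point of the ball, and by \eqref{DN} the map $\cN$ equals its Taylor series at $0$ on this ball. Summing \eqref{bseries} over $n$ shows that $\sum_nV_n$ is a fixed point of $\cN$. It therefore equals $V$.
\end{proof}

\begin{remark}
Statement (iii) fails for general smooth non-linearities. Take the heat kernel, $\eta_0>0$, $\Upsilon^1=0$ and $\phi=0$, and let $F=F^\ell$ have no counterterms. By Borel's lemma, we can choose $\Upsilon^0=g(Z_0)$ with $g^{(m)}(0)=(m!)^2$. All the terms of the series are then non-negative constants, and the tree $(\cI\one)^m$ contributes $m!\,(\int K_\mu)^m$. The series diverges for every $\mu$, although (i) and (ii) hold.
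\end{remark}

\subsection{Equivalence at the level of the SPDE}\label{sec:sol}

Let $\psi,u$ be distributions such that
\begin{equation}\label{pair}
\sup_{\mu,x}\mu^{-\alpha}|u(\rho^\mu_x)|<\infty,\qquad\psi-K*u\in C^\infty_b .
\end{equation}
For equation \eqref{spde}, one takes $u=(\partial_t-\Delta)\psi$. Then \eqref{pair} holds for any $\psi$ of local H\"older regularity $\alpha+2$, after multiplication by a smooth cut-off. The coarse-grained field is
\[
\psi_\mu=\psi-K_\mu*u=(\psi-K_1*u)+\int_\mu^1\dot K_\nu*u\,d\nu .
\]
By Lemma \ref{lem:test}, \eqref{elem} and Assumption \ref{ass:res}, $\|\partial^{a+k}\psi_\mu\|_\infty\lesssim1+\mu^{\eta_a-|k|}$. Thus $\|\psi_\mu\|_{(\mu)}$ is bounded, and $\cF_\mu[\psi_\mu]$ is defined for small $\mu$.

In the next theorem, (a) says that $\psi$ solves the equation in the sense of regularity structures. Property (b) is the decomposition of the force into an ansatz and a vanishing remainder, on which the flow approach rests; see \cite[Section 2]{BM25}.

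\begin{theorem}\label{thm:sol}
Assume \eqref{pair}, let $O\subset\R^{d+1}$ be open, and let $\gamma\ge0$ satisfy $\alpha+\delta n(\gamma)>0$. The following are equivalent, all bounds being as $\mu\to0$ and locally uniform in $x\in O$.
\begin{itemize}
\item[\textup{(a)}] There are functions $U$ and $V$ on $O$, locally of class $\cD^{\gamma_0+\beta}$ and $\cD^{\gamma_0}$, such that $U-\cI V$ is polynomial-valued and
\[
V=\bU(U),\qquad\cR U=\psi,\qquad\cR V=u\qquad\text{on }O.
\]
\item[\textup{(b)}] There are $\epsilon>0$ and $r$ such that $\big[u-\cF^\gamma_\mu[\psi_\mu]\big]_{r;\mu,x}\lesssim\mu^\epsilon$.
\item[\textup{(c)}] For every $M$ there is $r$ such that $\big[u-\cF_\mu[\psi_\mu]\big]_{r;\mu,x}\lesssim\mu^M$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\cN$, $V_\mu$ and $U_\mu$ be the objects of the previous proof for $\phi=\psi_\mu$, and set $R_\mu=u-\cR V_\mu$. Then $[R_\mu]_{r;\mu,x}\lesssim\mu^\alpha$ on the whole space. By Theorem \ref{thm:pol}(ii), (b) is equivalent to the same statement for $R_\mu$. In particular, (c) implies (b).

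For a weight $\omega\ge1$ with exponent $q$, write $[w]_{\mu,\omega}=\sup_y[w]_{r;\mu,y}/\omega(y)$. Throughout, $r$ is large and $\mu$ is small in terms of $q$. By \eqref{dK},
\[
\partial_\mu U_\mu=-\sT(\dot K_\mu*R_\mu)+\cK_\mu\partial_\mu V_\mu,\qquad\partial_\mu V_\mu=D\bU(U_\mu)\,\partial_\mu U_\mu .
\]
By \eqref{schauder} and \eqref{DU}, the operator $\cK_\mu D\bU(U_\mu)$ has weighted norm $O(\mu^\delta)$. Absorbing it and using \eqref{elem}, we get
\begin{equation}\label{derivs}
\|\partial_\mu U_\mu\|_{\mu,\omega}\lesssim\mu^{\beta-1}[R_\mu]_{\mu,\omega},\qquad
[\partial_\mu R_\mu]_{\mu,\omega}\lesssim\|\partial_\mu V_\mu\|_{\mu,\omega}\lesssim\mu^{\delta-1}[R_\mu]_{\mu,\omega}.
\end{equation}

\emph{(b) implies (c).} Let $\omega=\jb{\cdot-x}^q_\mu$, with $x$ in a compact subset of $O$. It is a weight at all scales $\lambda\le\mu$. For $\nu\le\lambda\le\mu$ and every distribution $w$, we have $[w]_{\lambda,\omega}\lesssim[w]_{\nu,\omega}$. Indeed, $\varphi^\lambda_y=\int\varphi^\lambda_y\rho^\nu_z\,dz$, and the integrand is $O(\lambda^{-d-2}\jb{z-y}_\lambda^{-r})$ times a test function for $[\cdot]_{r;\nu,z}$. Hence \eqref{derivs} gives
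\[
[R_\lambda]_{\lambda,\omega}\lesssim[R_\nu]_{\nu,\omega}+\int_\nu^\lambda t^{\delta-1}[R_t]_{t,\omega}\,dt .
\]
We take the supremum over $\lambda\in[\nu,\mu]$ and absorb the integral. We then use (b) within a fixed distance of $x$, and the global bound on $R_\nu$ elsewhere. For some $\epsilon>0$, this yields
\[
[R_\mu]_{r;\mu,x}\lesssim[R_\nu]_{\nu,\omega}\lesssim\nu^\epsilon+\nu^\alpha\mu^q .
\]
Given $M\ge\epsilon$, choose $\nu=\mu^{M/\epsilon}$ and $q=M-\alpha M/\epsilon$.

\emph{(c) implies (a).} With the same weight and $q=M-\alpha$, we have $[R_\mu]_{\mu,\omega}\lesssim\mu^M$, locally uniformly in the centre $x\in O$. Passing from the norms at scale $\mu$ to those at scale $1$ on a compact set costs a fixed power of $\mu$. Since $M$ is arbitrary, \eqref{derivs} shows that $U_\mu$ and $V_\mu$ converge as $\mu\to0$, locally on $O$, in $\cD^{\gamma_0+\beta}$ and $\cD^{\gamma_0}$.

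The limits satisfy $V=\bU(U)$, and $U-\cI V$ is polynomial-valued, because these are closed pointwise conditions. Moreover $\cR V_\mu=u-R_\mu$ and $\cR U_\mu=\psi-K_\mu*R_\mu$. By (c) and \eqref{elem}, both $R_\mu$ and $K_\mu*R_\mu$ tend to zero in $\cD'(O)$. As reconstruction is local and continuous, (a) follows.

\emph{(a) implies (c).} Take concentric open balls $B_1\Subset B_2\Subset B_3\Subset O$ and $\chi\in C^\infty_c(O)$ equal to $1$ on $B_3$. Set $W=\sT\chi\,V$ and $\tilde U=\sT\psi_\mu+\cK_\mu W$. Then $\cR W=\chi u$. Since all degrees are at least $\alpha$, $\tn W\le\|W\|_{\gamma_0;1}$ uniformly in $\mu$.

On $B_3$, the difference $\tilde U-U$ is polynomial-valued, with reconstruction $K_\mu*((\chi-1)u)$. Let $e$ be this distribution multiplied by a cut-off that is supported in $B_3$ and equals $1$ on $B_2$. By the rapid decay of the $\kappa_\nu$, the function $e$ and all its derivatives are $O(\mu^M)$ for every $M$. On $B_2$ we have $U=\tilde U-\sT e$. Write
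\[
\cN(W)-W=\big(\bU(\tilde U)-\bU(\tilde U-\sT e)\big)+\big(\bU(\tilde U-\sT e)-W\big).
\]
By Lemma \ref{lem:nonlin}, the norm of the first bracket is $O(\mu^M)$ for every $M$. The second bracket has norm $O(\mu^\alpha)$, and it vanishes on $B_2$ by (a). For $x\in B_1$ and $\omega=\jb{\cdot-x}_\mu^q$, we conclude that $\|\cN(W)-W\|_{\mu,\omega}\lesssim\mu^{\alpha+q}$.

By \eqref{schauder} and \eqref{DU}, $\|\cN(W)-\cN(V_\mu)\|_{\mu,\omega}\lesssim\mu^\delta\|W-V_\mu\|_{\mu,\omega}$. Since $\cN(V_\mu)=V_\mu$, it follows that $\|W-V_\mu\|_{\mu,\omega}\lesssim\mu^{\alpha+q}$. Then \eqref{schauder} gives $[\chi u-\cR V_\mu]_{r;\mu,x}\lesssim\mu^{\alpha+q}$. For large $r$, the distribution $(1-\chi)u$ satisfies the same bound, because it vanishes on $B_3$. As $q$ is arbitrary, (c) holds.
\end{proof}

\end{document}
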